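\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{{\mathcal S}}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the sharp Benjamin and Lighthill conjecture for steady waves with vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Steady waves, vorticity, flow force, solitary waves, Hopf lemma}

\begin{document}

\begin{abstract}
Lokharu showed that the flow force of a unidirectional steady water wave with arbitrary vorticity lies between the flow forces of the two conjugate streams, and that the extreme values are taken only by these streams and by symmetric solitary waves. We give a short, self-contained proof of this theorem. The wave is compared with a stream that has the same velocity at one boundary point, either on the bed or at a point where the surface is horizontal, and the Hopf lemma is applied at that point. The cases of equality follow from the same two comparisons. No a priori bounds for the profile, small-amplitude theory or asymptotic expansions are needed.
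\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with two-dimensional steady gravity waves on a rotational flow of finite depth. Once the mass flux is normalized, such a wave has two constants of motion, the Bernoulli constant $r$ and the flow force $\FF$. Benjamin and Lighthill \cite{BL} conjectured, for irrotational waves, that
\begin{equation}\label{BL}
\FF_-(r)\le \FF\le \FF_+(r),
\end{equation}
where the bounds are the flow forces of the supercritical and the subcritical stream with Bernoulli constant $r$. For periodic waves the lower bound is due to Keady and Norbury \cite{KN75}, who also treated a class of vorticities \cite{KN78}. Benjamin \cite{Ben} established both bounds for irrotational Stokes waves. Waves of arbitrary shape with nearly critical $r$ were covered by Kozlov and Kuznetsov \cite{KK} and, with vorticity, by Kozlov, Kuznetsov and Lokharu \cite{KKL17}. The general result, together with a description of the cases of equality, is due to Lokharu \cite{Lok}.

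The proof in \cite{Lok} uses the flow force flux function of Kozlov, Lokharu and Wheeler \cite{KLW}, which measures the difference between the wave and a given stream. The inequalities \eqref{BL} are obtained there by deforming the stream continuously, with the help of the profile bounds and the classification of vorticities in \cite{KKL15}. The hardest part is to show that a wave with $\FF=\FF_-(r)$ decays at infinity. That step combines repeated limits of translates, the small-amplitude theory of Groves and Wahl\'en \cite{GW}, exponential asymptotics of solitary tails, and a second deformation argument in a sequence of rectangles. Symmetry is then quoted from Hur \cite{Hur}.

We use the same function, but choose the stream so that none of these steps is needed before the final symmetry argument. Let $\Phi$ be the flux function relative to the stream with speed $s$ at the bed. It obeys the maximum principle and vanishes on the bed. On the surface $y=\eta(x)$ it has the form
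\[
\Phi=2(\FF-K(s))+(\eta-a(s))^2,
\]
where $a$ and $K$ are explicit, and $\FF_\pm(r)$ are the local extreme values of $K$. The gradient of $\Phi$ vanishes exactly where the wave and the stream have the same velocity on the same streamline. By the Hopf lemma, such a point cannot be a global minimum of $\Phi$ unless the wave is the stream itself. Matching the velocities at a point of the bed gives $\FF<K(s)$. Matching them at a point where $\eta'=0$ gives $\FF>K(s)$. Together these yield \eqref{BL}. The second inequality holds at \emph{every} critical point of $\eta$. If $\FF=\FF_-(r)$, it forbids critical points below the subcritical depth, and the decay of the wave then follows in a few lines.

The function $\Phi$ and its maximum principle come from \cite{KLW}. Its use for all streams, the quantity $\kappa=2(\FF-K)$, and the analysis of a negative minimum on the surface are from \cite{Lok20}. Matching at the bed and passing to limits of translates both appear in \cite{Lok}. We prove all that we use of this, working in physical variables, where the equation for $\Phi$ takes the simple form \eqref{Phi:eq}. The new ingredients are the matching at critical points (Proposition~\ref{p:surface}), the way it is combined with the matching at the bed, and the use of interior streamlines in Proposition~\ref{p:bed}, which replaces the classification of vorticities. The symmetry of supercritical solitary waves of elevation is classical \cite{CS,Hur}. We include a proof of it in Section~\ref{s:sym}, so that the paper rests on textbook results only.

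\section{Statement of the problem}

We use units in which the mass flux, the density and the gravitational constant equal one. In a frame moving with the wave the fluid occupies $D=\{(x,y):x\in\R,\ 0<y<\eta(x)\}$, and the stream function $\psi$ satisfies
\begin{subequations}\label{stream}
\begin{alignat}{2}
\Delta\psi+\omega(\psi)&=0 &\qquad&\text{in } D,\label{stream:eq}\\
\tfrac12|\nabla\psi|^2+y&=r &&\text{on } y=\eta,\label{stream:bern}\\
\psi&=1 &&\text{on } y=\eta,\\
\psi&=0 &&\text{on } y=0.
\end{alignat}
\end{subequations}
The vorticity function $\omega$ is continuous on $[0,1]$, and we put $\Omega(p)=\int_0^p\omega$. By a \emph{flow} we mean a solution of \eqref{stream} such that
\begin{equation}\label{hyp}
\psi\in C^{2,\gamma}(\overline D),\qquad \eta\in C^{2,\gamma}(\R),\qquad \delta:=\inf_D\psi_y>0.
\end{equation}
Here $\gamma\in(0,1)$, and the H\"older norms are finite over the whole domain. We write $\check\eta=\inf\eta$ and $\hat\eta=\sup\eta$. The flow force
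\begin{equation}\label{ff}
\FF=\int_0^{\eta}\Big(\tfrac12(\psi_y^2-\psi_x^2)-y+\Omega(1)-\Omega(\psi)+r\Big)\,dy
\end{equation}
is well known to be independent of $x$.

\subsection{Stream solutions}

A flow with $\psi_x\equiv0$ is called a \emph{stream}, or a laminar flow. If its speed at the bed is $s$, then integration of \eqref{stream:eq} shows that its speed on the streamline $\psi=p$ is
\[
U(p;s)=\sqrt{s^2-2\Omega(p)}.
\]
This is positive on $[0,1]$ exactly when $s>s_0:=(\max_{[0,1]}2\Omega)^{1/2}$. The depth and the Bernoulli constant of the stream are
\[
d(s)=\int_0^1\frac{dp}{U(p;s)},\qquad R(s)=\tfrac12U(1;s)^2+d(s),
\]
and
\begin{equation}\label{Rprime}
R'(s)=s\Big(1-\int_0^1\frac{dp}{U(p;s)^3}\Big).
\end{equation}
The last integral decreases from $+\infty$ to $0$. Hence $R$ decreases from $R_0=R(s_0+)\le+\infty$ to a minimum $R_c=R(s_c)$, and then increases to infinity. For $r\in(R_c,R_0)$ there are thus exactly two streams. The \emph{subcritical} one has bed speed $s_-<s_c$, depth $d_+=d(s_-)$ and flow force $\FF_+$. The \emph{supercritical} one has bed speed $s_+>s_c$, depth $d_-=d(s_+)<d_+$ and flow force $\FF_-$. From now on $\omega$ and $r\in(R_c,R_0)$ are fixed.

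\subsection{Formulation of the main result}

The following is Theorem 2.1 of \cite{Lok}.

\begin{theorem}\label{thm}
Let $(\psi,\eta)$ satisfy \eqref{stream} and \eqref{hyp} with $r\in(R_c,R_0)$. Then:
\begin{itemize}
\item[(i)] $\FF_-\le\FF\le\FF_+$;
\item[(ii)] if $\FF=\FF_-$, the flow is either the supercritical stream or a symmetric solitary wave of elevation on that stream;
\item[(iii)] if $\FF=\FF_+$, the flow is the subcritical stream.
\end{itemize}
\end{theorem}

In detail, the solitary wave in (ii) has $\eta>d_-$ and converges to the supercritical stream as $x\to\pm\infty$. After a translation it is even in $x$, and $\eta$ is strictly decreasing for $x>0$.

\section{Preliminaries}

We use the strong maximum principle and the Hopf lemma \cite[Theorem 3.5 and Lemma 3.4]{GT} in the following form. Let $u\in C^2(G)\cap C^1(\overline G)$ be a nonconstant solution, in a domain $G$, of a linear uniformly elliptic equation with bounded coefficients and no zeroth-order term. Then $u$ does not attain its infimum in $G$, and $\nabla u\ne0$ at any point of a $C^2$ part of $\partial G$ where the infimum is attained.

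\subsection{The height function and limit flows}

Write the streamline $\psi=p$ as $y=h(x,p)$, where $(x,p)$ belongs to the closure of $\Sigma=\R\times(0,1)$. Then $h(x,1)=\eta(x)$, $\psi_y=1/h_p$ and $\psi_x=-h_x/h_p$. By \eqref{hyp}, $h\in C^{2,\gamma}(\overline\Sigma)$ and $h_p$ lies between two positive constants.

Let $\{x_j\}$ be any real sequence. By the Arzel\`a--Ascoli theorem, a subsequence of $h(\cdot+x_j,\cdot)$ converges in $C^2$ on compact subsets of $\overline\Sigma$. The limit is the height function of a flow $(\tilde\psi,\tilde\eta)$, which we call a \emph{limit flow}. It has the same $r$ and $\FF$, and it satisfies $\tilde\psi_y\ge\delta$ and $\check\eta\le\tilde\eta\le\hat\eta$.

\subsection{Auxiliary functions $a$ and $K$}

For $s>s_0$ put
\[
a(s)=r-\tfrac12U(1;s)^2=r+\Omega(1)-\tfrac12s^2,\qquad K(s)=\int_0^1U(p;s)\,dp+\tfrac12a(s)^2.
\]
The function $a$ decreases strictly to $-\infty$, and $a(s_\pm)=d_\mp$. By \eqref{stream:bern}, at a point of the surface of any flow
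\begin{equation}\label{match}
|\nabla\psi|=U(1;s)\quad\Longleftrightarrow\quad\eta=a(s).
\end{equation}

\begin{lemma}\label{l:K}
The function $K$ is strictly increasing on $(s_0,s_-]$ and on $[s_+,\infty)$, and strictly decreasing on $[s_-,s_+]$. Moreover $K(s_-)=\FF_+$ and $K(s_+)=\FF_-$. In particular, $\FF_-<\FF_+$.
\end{lemma}

\begin{proof}
We have $K'(s)=s\,d(s)-s\,a(s)=s(R(s)-r)$, which gives the monotonicity. For the stream with $s=s_\pm$, the integrand in \eqref{ff} is $U(\psi;s)^2+a(s)-y$ and the depth is $a(s)$. Since $U\,dy=dp$, its flow force is $K(s)$.
\end{proof}

\subsection{Flow force flux functions}

Fix a flow. Let $s>0$ and $p_1\in(0,1]$ be such that
\begin{equation}\label{adm}
s^2-2\Omega(p)>0\quad\text{for } 0\le p\le p_1.
\end{equation}
Write $U=U(\cdot\,;s)$ and $D_1=\{0<\psi<p_1\}$. On $\overline{D_1}$ define
\[
\alpha=\psi_y-U(\psi),\qquad\beta=\psi_x,\qquad\Phi(x,y)=\int_0^y(\alpha^2-\beta^2)(x,y')\,dy'.
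\]
The function $\Phi$ is bounded and vanishes on the bed.

\begin{lemma}\label{l:Phi}
The function $\Phi$ is of class $C^2$ on $\overline{D_1}$ and satisfies
\begin{gather}
\Phi_x=2\alpha\beta,\qquad\Phi_y=\alpha^2-\beta^2,\qquad|\nabla\Phi|=\alpha^2+\beta^2,\label{Phi:grad}\\
\Delta\Phi=\frac{2\omega(\psi)}{U(\psi)}\,|\nabla\Phi|,\label{Phi:eq}\\
\psi_y\Phi_x-\psi_x\Phi_y=\psi_x\big(|\nabla\psi|^2-U(\psi)^2\big).\label{Phi:tan}
\end{gather}
If $p_1=1$, then
\begin{equation}\label{Phi:top}
\Phi=2(\FF-K(s))+(\eta-a(s))^2\quad\text{on } y=\eta.
\end{equation}
\end{lemma}

\begin{proof}
Put $k=\omega(\psi)/U(\psi)=-U'(\psi)$. The functions $\alpha$ and $\beta$ are $C^1$, and by \eqref{stream:eq}
\[
\alpha_x-\beta_y=k\beta,\qquad\alpha_y+\beta_x=k\alpha.
\]
Therefore
\[
(\alpha^2-\beta^2)_x=(2\alpha\beta)_y,\qquad(2\alpha\beta)_x+(\alpha^2-\beta^2)_y=2k(\alpha^2+\beta^2).
\]
Since $\beta=0$ on the bed, the first identity gives \eqref{Phi:grad}, and the second is then \eqref{Phi:eq}. Both sides of \eqref{Phi:tan} equal $\beta(\alpha^2+2\alpha U+\beta^2)$. Finally,
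\[
\alpha^2-\beta^2=\psi_y^2-\psi_x^2-2\Omega(\psi)+s^2-2U(\psi)\psi_y .
\]
Integrating over $0<y<\eta$ and using \eqref{ff}, we get $\Phi(x,\eta)=2\FF+\eta^2-2a(s)\eta-2\int_0^1U\,dp$, which is \eqref{Phi:top}.
\end{proof}

\begin{lemma}\label{l:min}
Assume \eqref{adm} and let $m=\inf_{D_1}\Phi\le0$.
\begin{itemize}
\item[(a)] If $\Phi=m$ and $\nabla\Phi=0$ at some point of $\overline{D_1}$, then $\psi_x=0$ and $\psi_y=U(\psi)$ throughout $\overline{D_1}$.
\item[(b)] If $m<0$, then $U(p_1)\ge\delta$. If in addition $p_1=1$, then
\[
m=2(\FF-K(s))\qquad\text{and}\qquad\check\eta\le a(s)\le\hat\eta.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Equation \eqref{Phi:eq} reads $\Delta\Phi=B\cdot\nabla\Phi$ with the bounded coefficient $B=2k\nabla\Phi/|\nabla\Phi|$, where we set $B=0$ if $\nabla\Phi=0$. By the strong maximum principle or the Hopf lemma, $\Phi$ is constant. Thus $\alpha=\beta=0$ by \eqref{Phi:grad}.

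(b) The function $\Phi(x,h(x,p))$ is the integral over $(0,p)$ of a continuous function of $\nabla h$ and the vertical variable. It therefore passes to the limit along with the translates of $h$. Translating along a minimizing sequence, we obtain a limit flow whose flux function has infimum $m$ and attains it. We work with this flow and omit the tildes.

Since $m<0$, the function $\Phi$ is not constant and the minimum point is not on the bed. By the proof of (a), $\nabla\Phi\neq0$ at this point, so it lies on the streamline $\psi=p_1$. There $\Phi_y\le0$, and the tangential derivative \eqref{Phi:tan} vanishes. If $\psi_x=0$ at this point, then \eqref{Phi:grad} gives $\Phi_x=0$ and $\Phi_y\ge0$, so $\nabla\Phi=0$, which we have excluded. Hence $\psi_x\ne0$, and \eqref{Phi:tan} yields $U(p_1)=|\nabla\psi|\ge\delta$. If $p_1=1$, the height of the point is $a(s)$ by \eqref{match}, and \eqref{Phi:top} gives the value of $m$.
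\end{proof}

\section{Proof of Theorem \ref{thm}}

\subsection{Matching at the bed and at the surface}

\begin{proposition}\label{p:bed}
Suppose the flow is not a stream, and let $s=\psi_y(x_0,0)$ for some $x_0\in\R$. Then
\[
s>s_0,\qquad\check\eta\le a(s)\le\hat\eta,\qquad\FF<K(s).
\]
\end{proposition}

\begin{proof}
Since $s>0$, condition \eqref{adm} holds for small $p_1$. Take any $p_1$ for which it holds. At $(x_0,0)$ we have $\Phi=0$ and $\nabla\Phi=0$. If $m=0$, then Lemma~\ref{l:min}(a) gives $\psi_y=U(\psi)$ in $\overline{D_1}$, so $U(p_1)\ge\delta$. If $m<0$, then $U(p_1)\geq\delta$ by Lemma~\ref{l:min}(b). Thus the continuous function $s^2-2\Omega(p)$ stays at least $\delta^2$ for as long as it is positive. It therefore has no zero in $[0,1]$, that is, $s>s_0$.

Now take $p_1=1$. The case $m=0$ would make the flow a stream. Hence $m<0$, and Lemma~\ref{l:min}(b) gives the remaining claims.
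\end{proof}

\begin{proposition}\label{p:surface}
Suppose that $\eta'(x_0)=0$ and $\eta(x_0)=a(s)$ for some $x_0\in\R$ and $s>s_0$. Then $\FF\ge K(s)$, and the inequality is strict unless the flow is a stream.
\end{proposition}

\begin{proof}
Take $p_1=1$. At the point $(x_0,\eta(x_0))$ we have $\psi_x=0$, and so $\psi_y=U(1)$ by \eqref{match}. Thus $\nabla\Phi=0$ there, while $\Phi=2(\FF-K(s))$ by \eqref{Phi:top}.

Suppose that $\FF\le K(s)$, so that $m\le2(\FF-K(s))\le0$. Then $m=2(\FF-K(s))$: this is clear if $m=0$, and it is Lemma~\ref{l:min}(b) if $m<0$. So $\Phi$ attains its infimum at a point where its gradient vanishes. By Lemma~\ref{l:min}(a) the flow is a stream and $\Phi\equiv0$, whence $\FF=K(s)$.
\end{proof}

\subsection{Proof of parts (i) and (iii)}\label{s:bounds}

The two streams satisfy (i) and (iii) because $\FF_-<\FF_+$. Consider a flow that is not a stream, and put $b=\psi_y(0,0)$. By Proposition~\ref{p:bed}, $b>s_0$ and $a(b)\ge\check\eta$. Hence $\check\eta=a(t)$ for some $t\ge b$. Some limit flow attains the value $\check\eta$, which is then the minimum of its profile. Proposition~\ref{p:surface} for this limit flow and Proposition~\ref{p:bed} for the original one give
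\[
K(t)\le\FF<K(b),\qquad s_0<b\le t.
\]
So $K$ is not increasing on $[b,t]$, and Lemma~\ref{l:K} shows that $b<s_+$ and $t>s_-$. Now $\FF_+$ is the maximum of $K$ on $(s_0,s_+]$, and $\FF_-$ is its minimum on $[s_-,\infty)$. Therefore
\begin{equation}\label{chain}
\FF_-\le K(t)\le\FF<K(b)\le\FF_+ .
\end{equation}
This proves (i) and (iii). \qed

\subsection{Proof of part (ii)}

If $\FF=\FF_-$ in \eqref{chain}, then $t=s_+$, that is, $\check\eta=d_-$. The only stream with $\FF=\FF_-$ is the supercritical one, so
\begin{equation}\label{A}
\text{every flow with $\FF=\FF_-$ has $\check\eta=d_-$.}
\end{equation}
Next, a critical value of $\eta$ not exceeding $d_+$ equals $a(s)$ for some $s\ge s_-$, and then $K(s)\ge\FF_-$. By Proposition~\ref{p:surface},
\begin{equation}\label{B}
\text{if $\FF=\FF_-$ and $\eta$ has a critical value not exceeding $d_+$, the flow is a stream.}
\end{equation}

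Let $\FF=\FF_-$, and suppose the flow is not a stream. By \eqref{A} and \eqref{B}, $\eta$ does not attain its infimum $d_-$, so $\eta>d_-$ everywhere. Applying \eqref{A} to a limit flow along a sequence $x_j\to+\infty$, we find $\liminf_{x\to+\infty}\eta=d_-$. If the upper limit were larger, $\eta$ would have local minima with values arbitrarily close to $d_-$, contrary to \eqref{B}. Hence $\eta\to d_-$ as $x\to+\infty$, and likewise as $x\to-\infty$.

Every limit flow with $|x_j|\to\infty$ now has $\tilde\eta\equiv d_-$. By \eqref{B} it is the supercritical stream, whose height function is $H(p)=\int_0^pU(p';s_+)^{-1}dp'$. Consequently
\begin{equation}\label{sol}
\eta>d_-,\qquad\text{and}\qquad h-H\to0,\quad\nabla(h-H)\to0\quad\text{as }|x|\to\infty,\text{ uniformly in }p.
\end{equation}
So the flow is a solitary wave of elevation on the supercritical stream. Its symmetry is given by the classical result below, which completes the proof of Theorem~\ref{thm}. \qed

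\subsection{Symmetry of the solitary wave}\label{s:sym}

We follow the moving plane method of \cite{CS,Hur}. In the spirit of Berestycki and Nirenberg \cite{BN}, an estimate in a narrow region takes the place of the corner point lemma.

\begin{proposition}
If a flow satisfies \eqref{sol}, then there is $\lambda_0\in\R$ such that $h(2\lambda_0-x,p)=h(x,p)$ in $\Sigma$ and $\eta$ is strictly decreasing on $[\lambda_0,\infty)$.
\end{proposition}

\begin{proof}
Let $L(\xi)=(1+\xi_1^2)/(2\xi_2)$ for $\xi_2>0$. In the variables $(x,p)$ we have $\Delta\psi=(\psi_x)_x+\tfrac12(|\nabla\psi|^2)_p$, so \eqref{stream:eq} and \eqref{stream:bern} become
\[
\dv DL(\nabla h)=\omega(p)\ \text{ in }\Sigma,\qquad L_{\xi_2}(\nabla h)=h-r\ \text{ on }p=1.
\]
The Hessian of $L$ is positive definite:
\begin{equation}\label{hess}
D^2L(\xi)\zeta\cdot\zeta=\frac1{\xi_2}\Big(\zeta_1-\frac{\xi_1}{\xi_2}\zeta_2\Big)^2+\frac{\zeta_2^2}{\xi_2^3}.
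\end{equation}
The reflection $h(2\lambda-x,p)$ solves the same problem as $h$. In $\Sigma_\lambda=(\lambda,\infty)\times(0,1)$, the difference $z=z^\lambda=h(2\lambda-x,p)-h(x,p)$ therefore satisfies
\begin{equation}\label{z}
\dv(A\nabla z)=0,\qquad(A\nabla z)_2=z\ \text{ on }p=1,\qquad z=0\ \text{ on }p=0\text{ and on }x=\lambda.
\end{equation}
Here $A=\int_0^1D^2L(\nabla h+\tau\nabla z)\,d\tau$ is bounded in $C^1$ and positive definite, uniformly in $\lambda$.

Since $s_+>s_c$, formula \eqref{Rprime} gives $\int_0^1H_p^3\,dp<1$. By \eqref{sol} there are $\theta<1$ and $\epsilon>0$ such that $\int_0^1h_p^3\,dp\le\theta$ for all $x$ outside the compact set $E=\{x:\eta(x)\ge d_-+\epsilon\}$. We claim that for some $\ell\in(0,1]$ and all $\lambda$,
\begin{equation}\label{claim}
z^\lambda(\cdot,1)\ge0\ \text{ on }E\cap[\lambda+\ell,\infty)\quad\Longrightarrow\quad z^\lambda\ge0\ \text{ in }\Sigma_\lambda.
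\end{equation}
To see this, put
\[
f=\max(-z,0),\qquad\rho=e^{-\ell(x-\lambda)},\qquad Q(x)=\int_0^1A\nabla f\cdot\nabla f\,dp,\qquad I=\int_\lambda^\infty\rho\,Q\,dx<\infty.
\]
Testing \eqref{z} with $\rho f$, we obtain
\[
I=\int_\lambda^\infty\rho f(x,1)^2\,dx+\ell\iint_{\Sigma_\lambda}\rho f\,(A\nabla f)_1\,dx\,dp.
\]
Below, $C$ is independent of $\lambda$ and $\ell$. The last term is at most $C\ell I$, by the Poincar\'e inequality in $p$. On the rectangle $(\lambda,\lambda+\ell)\times(0,1)$ we have $e^{-1}\le\rho\le1$, and $f$ vanishes on its left and lower sides. With $L^2$ norms over this rectangle,
\[
\int_\lambda^{\lambda+\ell}f(x,1)^2\,dx\le2\|f\|\,\|f_p\|\le2\ell\,\|f_x\|\,\|f_p\|\le C\ell I.
\]
If $x>\lambda+\ell$ and $f(x,1)>0$, the hypothesis of \eqref{claim} gives $x\notin E$. Since $\eta(2\lambda-x)<\eta(x)$, also $2\lambda-x\notin E$. By convexity, $\int_0^1(h_p+\tau z_p)^3dp\le\theta$ for $0\le\tau\le1$, and the Cauchy--Schwarz inequality gives
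\[
f(x,1)^2\le\theta\int_0^1\frac{f_p^2}{(h_p+\tau z_p)^3}\,dp.
\]
Averaging in $\tau$ and using \eqref{hess}, we get $f(x,1)^2\le\theta Q(x)$ for almost all such $x$. Altogether $I\le(\theta+C\ell)I$. For small $\ell$ this forces $f=0$, which proves \eqref{claim}.

By \eqref{claim}, $z^\lambda\ge0$ for all large $\lambda$. Let $\lambda_0$ be the infimum of those $\mu$ for which $z^\lambda\ge0$ in $\Sigma_\lambda$ whenever $\lambda\ge\mu$. Then $\eta$ is nonincreasing on $(\lambda_0,\infty)$, so $\lambda_0$ is finite by \eqref{sol}. By continuity, $z^{\lambda_0}\ge0$.

For each $\lambda\ge\lambda_0$, either $z^\lambda\equiv0$ or $z^\lambda(x,1)>0$ for all $x>\lambda$. Indeed, at a zero on $p=1$ we have $z_x=0$, hence $z_p=0$ by \eqref{z}, and the Hopf lemma gives $z\equiv0$. Suppose that $z^{\lambda_0}\not\equiv0$. Then $z^\lambda(\cdot,1)>0$ on the compact set $E\cap[\lambda_0+\ell/2,\infty)$ for all $\lambda$ near $\lambda_0$, and \eqref{claim} contradicts the choice of $\lambda_0$. Hence $z^{\lambda_0}\equiv0$.

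Finally, a second axis of symmetry would make $\eta$ periodic, contrary to \eqref{sol}. So $z^\lambda(x,1)>0$ whenever $x>\lambda>\lambda_0$, which means that $\eta$ is strictly decreasing on $[\lambda_0,\infty)$.
\end{proof}

\end{document}
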